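# Exact Maximum Coverage in the Data Stream Model: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

McGregor, Tench and Vu (ICDT 2021) proved that `Max Coverage` and `Max Unique Coverage`, with budget $k$ and sets of size at most $d$, can be solved exactly by a deterministic single-pass algorithm in $\tilde O(d^{d+1}k^d)$ space. We give a proof that consists of a one-sentence storage rule and two short arguments, and that relies on no earlier result. In addition:

- The proof lowers the space to $\tilde O(d(ek)^d)$. For $k\ge d\ge 2$ this is optimal up to a factor $O(d^{3/2}\log n)$, where $n$ is the size of the universe.
- A similar exchange argument recovers the known $1+\epsilon$ approximations for both problems in $\tilde O(k^2r/\epsilon^3)$ space, when no element lies in more than $r$ sets.

## 1 Introduction

**Problem Description.** A budget $k\le m$ is announced, and then $m$ subsets of $[n]$ arrive one at a time in arbitrary order. After one pass we must choose at most $k$ of them. `Max Coverage` asks us to maximize the number of elements lying in at least one chosen set. `Max Unique Coverage` counts only the elements lying in exactly one.

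The main theorem of McGregor, Tench and Vu [13] says that if every set has at most $d$ elements, both problems can be solved exactly and deterministically in $\tilde O(d^{d+1}k^d)$ space. Here $\tilde O$ hides factors polylogarithmic in $m$ and $n$. Our purpose is to give a simpler proof.

**Relationship to Representative Families.** A subfamily $X$ of a family $M$ is *$b$-representative* if, whenever some member of $M$ avoids a given set of at most $b$ elements, some member of $X$ does too. The notion goes back to Monien [15], is closely tied to the set-pair inequality of Bollobás [2], and is a standard tool for packing problems [7]. Our algorithm greedily builds such a family for each set size. The proof does not use any of this theory.

### 1.1 Our Results

**(A) Sets of bounded size.** A deterministic single-pass algorithm stores at most $2(ek)^d$ sets and solves both problems exactly (Theorem 4). This implies the main theorem of [13] for all $d$ and $k$. The whole proof is in Section 3. Section 5 shows that the bound is nearly tight.

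**(B) Elements of bounded multiplicity.** If every element lies in at most $r$ sets, both problems admit a randomized single-pass $1+\epsilon$ approximation in $\tilde O(k^2r/\epsilon^3)$ space (Theorem 6). This implies both of the $1+\epsilon$ approximation results of [13]. The bound is known: it is due to [13] for `Max Coverage` and to Cervenjak et al. [3] for `Max Unique Coverage`. We give one short proof for the two.

Result (A) does not depend on Sections 4–6. We do not revisit the results of [13] on deletions or on `Set Cover`.

### 1.2 Technical Summary and Comparisons

**Technical Summary.** Suppose a set $S$ of an optimal solution was discarded. To repair the solution, it suffices to have stored a set of the same size that avoids the at most $d(k-1)$ covered elements outside $S$. This exchange comes from [13].

That paper secures the replacement indirectly. For each subset $T$ of an arriving set, it counts the stored sets of the same size that contain $T$, and compares the count with a threshold that is exponential in $d-|T|$. A combinatorial lemma about this hierarchy of thresholds then produces the replacement.

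We make the existence of replacements the storage rule itself: a set is discarded exactly when it can always be replaced. The counters, the thresholds and the lemma all disappear. It remains to see that few sets are stored. The reason is that each stored set has a fair chance of being the *first* stored set of its size to lie inside a random subset of the universe.

**Comparison to Related Work.** The random-subset count is the standard proof of Tuza's inequality for weakly cross-intersecting set pairs [17]. It is not new, and neither is the idea of representative families. Our contribution is to observe that this count and the exchange are all that the theorem requires.

One could also derive (A) from the usual results on representative families. Using Bollobás's inequality, one must evict redundant sets and check that representation survives the evictions. Without evictions, the usual tool is Frankl's skew inequality [8], which is proved by linear algebra. Our proof needs no evictions and neither inequality.

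Fafianie and Kratsch [6] used a threshold rule similar to that of [13] for streaming hypergraph matching. Huang and Ward [9] solve coverage problems exactly in streams under matchoid constraints, but their space is exponential in the number of covered elements, which can be $dk$. Kundu et al. [11] treat offline `Max Coverage` by reducing it to packing subsets of the input sets and applying representative families. Passing to subsets does not preserve unique coverage.

The simpler rule has a cost in update time. It solves a small hitting set problem, for which branching takes $d^{d(k-1)}$ times a polynomial in the stored size, so it is slower than the counting test of [13]. The theorem concerns space only, and both algorithms end with an exhaustive search.

## 2 Preliminaries

A *solution* is a collection of at most $k$ input sets. Its *value* is its coverage or its unique coverage, according to the problem, and $\mathrm{OPT}$ is the largest value of a solution. Every argument below applies to both problems. We write $\psi(C)$ for the union of the sets in $C$.

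In the analysis a solution may contain the same set more than once. This is harmless, because deleting one of two copies lowers neither objective. We assume $k\ge2$, since for $k=1$ a largest set is optimal. Space is measured in bits.

## 3 An Exact Algorithm

**Algorithm.** As in [13], the bound $d$ is given in advance.

1. Start with an empty collection $X$. Write $X_a$ for the sets of size $a$ in $X$.
2. When a set $S$ arrives, add it to $X$ if it has a *witness*: a set $B_S\subseteq[n]\setminus S$ of at most $d(k-1)$ elements that intersects every set currently in $X_{|S|}$.
3. When the stream ends, output a best solution consisting of sets in $X$.

**Analysis.** We first count the stored sets and then show that they suffice.

**Lemma 1.** *The algorithm stores at most $2(ek)^d$ sets.*

*Proof.* Fix a size $a$, and fix a witness $B_S$ for each $S\in X_a$. Form $R\subseteq[n]$ by including each element independently with probability $1/k$. Let $E_S$ be the event that $R$ contains $S$ and avoids $B_S$. Since $S$ and $B_S$ are disjoint,
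$$\Pr[E_S]\ \ge\ k^{-a}(1-1/k)^{d(k-1)}\ \ge\ k^{-a}e^{-d}.$$
Every set of $X_a$ stored before $S$ intersects $B_S$. So if $E_S$ occurs, then $S$ is the earliest set of $X_a$ contained in $R$. The events $E_S$ are therefore disjoint, and $|X_a|\le e^dk^a$. Sum over $0\le a\le d$. ∎

**Theorem 2.** *For each of the two problems, $X$ contains an optimal solution.*

*Proof.* Take an optimal solution $O$ with as few sets outside $X$ as possible, and suppose that $S\in O$ is outside $X$. The set $B=\psi(O)\setminus S$ is covered by the other sets of $O$, so $|B|\le d(k-1)$. As $B$ was not a witness when $S$ arrived, some $Y\in X$ with $|Y|=|S|$ avoids $B$.

Replace $S$ by $Y$. The elements of $Y\setminus S$ were uncovered and are now covered exactly once, so they add $|Y\setminus S|$ to the value. The only other elements affected are those of $S\setminus Y$, and they subtract at most $|S\setminus Y|=|Y\setminus S|$. The new solution is optimal and has fewer sets outside $X$, a contradiction. ∎

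**Lemma 3.** *The algorithm can be run in $O(d(ek)^d\log n)$ space.*

*Proof.* Each stored set takes $O(d\log n)$ bits, and witnesses are not kept. Steps 2 and 3 try the candidate witnesses and solutions one at a time, in $O(dk\log n)$ further bits. ∎

Since $e^d=O(d^d)$, we have proved the main theorem of [13] in a stronger form.

**Theorem 4.** *If all sets have size at most $d$, a deterministic single-pass algorithm solves `Max Coverage` and `Max Unique Coverage` exactly in space $O(d(ek)^d\log n)\subseteq\tilde O(d^{d+1}k^d)$.*

## 4 An Approximation Algorithm

Now let the set sizes be arbitrary, and suppose that every element lies in at most $r$ sets. Fix $0<\epsilon<1$, and put
$$H_k=1+\tfrac12+\dots+\tfrac1k,\qquad t=\lceil 2rkH_k/\epsilon\rceil .$$
Let $K$ consist of the $t$ largest input sets, or of all of them if $m\le t$.

Keeping the largest sets is the approach of [16, 12, 13, 3]. The next lemma is, up to a constant factor, the kernel lemma of [3]. The proofs in [13, 3] insert a random subcollection of $K$ and estimate its overlaps. We swap one set at a time instead, in the spirit of Skowron and Faliszewski [16]. The harmonic bound in the first paragraph of the proof is from [3] and sharpens a bound of Demaine et al. [5].

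**Lemma 5.** *For each of the two problems, $K$ contains a solution of value at least $(1-\epsilon)\mathrm{OPT}$.*

*Proof.* A collection of $j\le k$ input sets covers at most $\mathrm{OPT}$ elements exactly once. Hence one of its sets can be deleted while uncovering at most $\mathrm{OPT}/j$ elements. Repeating this shows that $|\psi(C)|\le H_k\mathrm{OPT}$ for every solution $C$.

Start from an optimal solution. Suppose the current solution consists of a set $S\notin K$ together with a collection $C$. Then $|K|=t$ and $\sum_{Y\in K}|Y\cap\psi(C)|\le r|\psi(C)|$, so some $Y\in K$ satisfies
$$|Y\cap\psi(C)|\le rH_k\mathrm{OPT}/t\le\epsilon\,\mathrm{OPT}/(2k).$$
Adding $Y$ to $C$ raises the value by at least $|Y|-2|Y\cap\psi(C)|$. Adding $S$ raises it by at most $|S|\le|Y|$. So replacing $S$ by $Y$ loses at most $\epsilon\,\mathrm{OPT}/k$. After at most $k$ replacements the solution lies in $K$. ∎

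Lemma 8 in Section 6 shows that $\tilde O(tk/\epsilon^2)$ space suffices to find a best solution in $K$ up to an additive error $2\epsilon\,\mathrm{OPT}$. That solution has value at least $(1-3\epsilon)\mathrm{OPT}$. Rescaling $\epsilon$ and using $H_k=O(\log m)$ gives the following.

**Theorem 6.** *If every element lies in at most $r$ sets, a randomized single-pass algorithm using $\tilde O(k^2r/\epsilon^3)$ space identifies a $1+\epsilon$ approximate solution to either problem with probability at least $1-1/m$.*

## 5 A Lower Bound

For constant $d$, an $\Omega(k^d)$ lower bound is deduced in [13] from a result of Chitnis et al. [4] on hypergraph matching. We give a direct reduction that also tracks the dependence on $d$. An exact algorithm is taken to output the chosen sets or their value.

We use the lower bound for `Index` [10]. If Alice holds $x\in\{0,1\}^L$ and Bob holds $i\in[L]$, then a single message from Alice that lets Bob find $x_i$ with probability $9/10$ must have $\Omega(L)$ bits.

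**Theorem 7.** *Let $d,k\ge2$ and $N=(d-1)k+1$. A single-pass algorithm that solves either problem exactly with probability $9/10$ on sets of size at most $d$ needs $\Omega\big(\binom Nd\big)$ space.*

*Proof.* View Alice's input as a family $A$ of $d$-subsets of $[N]$, and Bob's as one $d$-subset $S$. Alice streams $A$, along with the empty set so that $m\ge k$, and sends the memory state to Bob. Bob splits $[N]\setminus S$ into $k-1$ blocks of size $d-1$. He adds a different new element to each block and streams the resulting sets. The universe has $dk$ elements.

If $S\in A$, then $S$ and Bob's sets partition the universe, so $\mathrm{OPT}=dk$. Conversely, a solution of value $dk$ needs all of Bob's sets in order to cover the new elements. Its one remaining set must then be $S$, so $S\in A$. Thus Bob can solve `Index` with $L=\binom Nd$. ∎

We always have $\binom Nd\ge(N/d)^d\ge k^d/4$. For $k\ge d$, Stirling's formula gives
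$$\binom Nd\ge\frac{((d-1)(k-1))^d}{d!}=\Omega\big((ek)^d/\sqrt d\big).$$
In this range, Theorem 4 is therefore optimal up to a factor $O(d^{3/2}\log n)$.

## 6 Subsampling

This section supplies the sampling step of Theorem 6. It is a version of the universe subsampling of McGregor and Vu [14].

We use an inequality of Bellare and Rompel [1]. If $q\ge4$ is even, $Z$ is a sum of $q$-wise independent random variables in $[0,1]$, and $\lambda>0$, then
$$\Pr\big[|Z-\mathrm EZ|>\lambda\big]\le 8\left(\frac{q\,\mathrm EZ+q^2}{\lambda^2}\right)^{q/2}.$$

**Lemma 8.** *In one pass and $\tilde O(tk/\epsilon^2)$ space we can identify, with probability at least $1-1/m$, a solution in $K$ whose value is within $2\epsilon\,\mathrm{OPT}$ of the best one in $K$.*

*Proof.* Put $q=8k\lceil\log_2m\rceil$, $s=8q/\epsilon^2$ and $\ell=\lceil\log_2 n\rceil$. Choose a $q$-wise independent uniform hash function $h:[n]\to\{0,1\}^\ell$, which takes $O(q\ell)$ bits. For $0\le j\le\ell$, let $U_j$ be the set of elements whose hash begins with $j$ zeros.

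Maintain the names and sizes of the $t$ largest sets seen so far. For each such $S$ and each $j$, also keep $S\cap U_j$ provided it has at most $4s$ elements. This fits in the stated space, and $K$ does not depend on $h$.

At the end, let $d$ be the size of the largest set, so that $d\le\mathrm{OPT}$. If $d\le4s$, the sets of $K$ are stored in full at level $j=0$ and we search them exactly. Otherwise choose $j$ such that $p=2^{-j}$ satisfies $s\le pd<2s$. Return the solution in $K$ that has the largest value on $U_j$.

For any fixed $T\subseteq[n]$ and any $\mu\ge\max(s,p|T|)$, the inequality above gives
$$\Pr\Big[\big||T\cap U_j|-p|T|\big|>\epsilon\mu\Big]\le8\left(\frac{2q}{\epsilon^2\mu}\right)^{q/2}\le8\cdot2^{-q}.$$
We apply this in two ways.

- Take $T\in K$ and $\mu=2s$. Outside the bad event, $|T\cap U_j|\le4s$, so this sample was kept.
- Take $T$ to be the set of elements counted in the value of a solution in $K$, and $\mu=p\,\mathrm{OPT}$. Outside the bad event, the value of this solution on $U_j$, divided by $p$, is within $\epsilon\,\mathrm{OPT}$ of its true value.

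There are at most $m+m^{2k}$ bad events, so with probability at least $1-1/m$ none occurs. In that case the returned solution is within $2\epsilon\,\mathrm{OPT}$ of the best one in $K$. ∎
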